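\documentclass[pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\title{Eigenstate statistics and classical time averages in fully connected Ising ferromagnets:\\ A theorem for almost all fields and counterexamples at resonant fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mori conjectured from numerical data that, in a large fully connected ferromagnet, the eigenstate expectation values of an observable are distributed like its classical long-time averages. For arbitrary spin and almost every value of the fields, we prove this on the entire regular part of the phase space, without assuming that the system is nearly integrable. The full conjecture follows whenever the classical motion is ergodic in each chaotic zone delimited by invariant tori. We do not verify this classical condition for spin 1. For random interactions, the same method proves the regular half of Percival's conjecture with the exact predicted fraction of eigenstates. The restriction to almost every field is necessary. For spin 1/2, an exact hidden symmetry makes the conjecture fail on a dense set of small nonzero longitudinal fields.
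\end{abstract}
\maketitle

\section{Introduction}

Whether an isolated quantum system thermalizes is decided by its energy eigenstates. If it has an ergodic classical limit, almost all of them reproduce microcanonical averages~\cite{QE}. Most classical limits, however, contain both invariant tori and chaotic regions. Percival conjectured that the eigenstates then divide into regular and irregular ones, in proportion to the phase-space volumes~\cite{Percival}.

Mori proposed a quantitative form of this picture~\cite{Mori}. He studied fully connected Ising ferromagnets in the totally symmetric subspace (TSS), where the inverse number of spins $1/N$ acts as a Planck constant~\cite{Sciolla}. He conjectured that the distribution of eigenstate expectation values converges to that of classical long-time averages, and he supported this numerically for spin 1 up to $N=240$.

The obstacle to a proof is tunneling. Accurate approximate eigenstates (quasimodes) exist on Kolmogorov-Arnold-Moser (KAM) tori~\cite{CdV,Lazutkin,Popov}, but they may hybridize with chaotic states about which nothing is known. The closest rigorous results that we know of are the following.
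\begin{itemize}
\item Asch and Knauf~\cite{AK} stated the analogous conjecture for group velocities in periodic potentials and proved it up to an error that vanishes at high energy. After an average over the Bloch momentum, their counting argument identifies a fraction of the eigenstates equal to the KAM fraction \emph{minus} the non-KAM fraction. They note that it cannot lift near-degeneracies with non-KAM states.
\item Gomes~\cite{GomesKAM} showed that almost every member of a family of KAM Hamiltonians is not quantum ergodic. Gomes and Hassell~\cite{GH} obtained subsequences of eigenstates with \emph{positive} weight on single tori, for two degrees of freedom near integrability. Higher dimensions are considered in Ref.~\cite{YL}.
\item Percival's conjecture is known for special systems with sharply divided phase space, namely certain maps~\cite{MO} and almost every mushroom billiard~\cite{GomesMush}.
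\end{itemize}
Varying a parameter to remove accidental degeneracies is the idea behind Refs.~\cite{AK,Hassell,GomesKAM,GH,GomesMush}. Recently, Li and Zworski~\cite{LZ} constructed bouncing-ball eigenfunctions in almost every stretched Bunimovich billiard. That result concerns a phase-space region of zero volume.

We also vary a parameter, but we use an inequality that controls all near-degeneracies at once and needs no information on chaotic states. In the setting of fully connected models, it gives the \emph{full} regular fraction and \emph{full} weight on the tori. This holds for any number of degrees of freedom, far from integrability, and along the whole sequence $N\to\infty$. It also reduces the rest of Mori's conjecture to a question of classical mechanics.

Section~\ref{sec:setup} describes the setting. Section~\ref{sec:main} states and proves the main theorem and applies it to Percival's conjecture. In Sec.~\ref{sec:half} we show that for spin 1/2 the conjecture holds for almost every field but fails at resonant fields. Section~\ref{sec:one} treats spin 1, and Sec.~\ref{sec:summary} discusses what remains open. A normal-form construction is given in the Appendix.

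\section{Fully connected Ising ferromagnets}
\label{sec:setup}

\subsection{Model}

We consider $N$ spins of size $s$ with
\begin{equation}
H=-\frac1{2N}\sum_{i\ne j}S_i^zS_j^z-h_x\sum_iS_i^x-h_z\sum_iS_i^z+D\sum_i(S_i^z)^2 .
\label{eq:H}
\end{equation}
Put $d=2s$. The TSS has dimension $M=\binom{N+d}{d}=O(N^d)$. The observables studied in Ref.~\cite{Mori} are $m^{x,z}=N^{-1}\sum_iS_i^{x,z}$ and $m^0=1-N^{-1}\sum_i(S_i^z)^2$.

The classical phase space is the space $X=\mathbb{CP}^d$ of single-spin states, with its unitarily invariant probability measure $\mu$. For $z\in X$, let $|z\>=z^{\otimes N}$ be the corresponding product state. We define
\begin{equation}
\Op(f)=M\int f(z)\,|z\>\<z|\,d\mu(z),\qquad \Op(1)=1 .
\end{equation}
The Husimi measure of a normalized state $\psi$ is the probability measure $M|\<z|\psi\>|^2d\mu(z)$.

An \emph{observable} is a sequence of Hermitian operators $O$ such that
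\[
\Big\|O-\sum_{j<L}N^{-j}\Op(o^{(j)})\Big\|=O(N^{-L})\quad\text{for every }L,
\]
with real smooth functions $o^{(j)}$. Its symbol is $o=o^{(0)}$. For a single-spin operator $A$ one has $\sum_iA_i=(N+d+1)\Op(\<z,Az\>)-\tr A$. Together with Eq.~(\ref{eq:product}) below, this shows that $m^x$, $m^z$, $m^0$ and $H/N$ are observables.

We treat any family
\begin{equation}
H=H_0+N\sum_{j=1}^p\lambda_jO_j ,
\label{eq:family}
\end{equation}
where $H_0/N$ and $O_1,\dots,O_p$ are observables. The model (\ref{eq:H}) has this form, with $\lambda=(h_x,h_z,D)$ and $(O_j)=(-m^x,-m^z,1-m^0)$. One may also fix some of the couplings and keep only the observables conjugate to the others. We write $h$ for the symbol of $H/N$, $o=(o_1,\dots,o_p)$ for the vector of symbols, and $U_t=e^{-iHt}$.

\subsection{Classical limit}

We use the standard Berezin-Toeplitz product formula~\cite{BT,BMMP}. There are bidifferential operators $C_j$, with $C_0(f,g)=fg$, such that for every $L$ there are $m$ and $C$ with
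\begin{equation}
\Big\|\Op(f)\Op(g)-\sum_{j<L}N^{-j}\Op\big(C_j(f,g)\big)\Big\|\le CN^{-L}\|f\|_{C^m}\|g\|_{C^m}.
\label{eq:product}
\end{equation}
The formal series $f\star g=\sum_j\hbar^jC_j(f,g)$ is an associative product with unit 1, and $f\star g-g\star f=-i\hbar\{f,g\}+O(\hbar^2)$. The classical flow $\Phi_t$ is generated by $\{h,\cdot\}$ and preserves $\mu$.

Finite-time averages are denoted by
\[
[O]_T=\frac1T\int_0^TU_t^\dagger OU_t\,dt,\qquad [o]_T=\frac1T\int_0^To\circ\Phi_t\,dt ,
\]
and their limits as $T\to\infty$ by $\overline O$ and $\bar o$. By Birkhoff's theorem, $[o]_T\to\bar o$ almost everywhere and in $L^2(\mu)$. Equation~(\ref{eq:product}) implies Egorov's theorem, so that for fixed $T$
\begin{equation}
\big\|[O]_T-\Op([o]_T)\big\|=O(N^{-1}).
\label{eq:egorov}
\end{equation}

\subsection{Tori and chaotic zones}

A \emph{torus} will mean a smoothly embedded invariant Lagrangian $d$-torus on which the flow is smoothly conjugate to $\theta\mapsto\theta+\omega t$ with $\omega$ Diophantine. That is, $|\omega\cdot k|\ge c|k|^{-b}$ for some $c,b>0$ and all nonzero $k\in\mathbb Z^d$. Distinct tori are disjoint. On a torus, $[o]_T$ converges uniformly to a constant.

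The \emph{regular set} $\R$ is the union of all tori. It includes the tori inside islands of every order, and no twist condition is imposed. It is a continuous image of a Borel set of pairs (embedding, frequency), and is therefore $\mu$-measurable.

Two points $z,z'\notin\R$ are called \emph{separated} in either of two cases:
\begin{itemize}
\item $h(z)\ne h(z')$;
\item their common energy $e$ is a regular value of $h$, and removing finitely many tori (possibly none) from $\Sigma_e=h^{-1}(e)$ leaves them in different connected components.
\end{itemize}
The points outside $\R$ that are not separated from $z$ form the \emph{chaotic zone} of $z$. For spin 1, tori have codimension one in $\Sigma_e$, so one energy surface can contain many zones.

A \emph{spread bound} is a bounded measurable function $\sigma\ge0$ that vanishes on $\R$ and satisfies
\begin{equation}
|\bar o(z')-\bar o(z)|\le\sigma(z)\quad\text{for all non-separated }z,z'\notin\R\cup Z ,
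\label{eq:spread}
\end{equation}
where $Z$ is some null set. A large constant on $X\setminus\R$ is always a spread bound. The choice $\sigma=0$ is allowed when, apart from a null set, each chaotic zone has a single time average. This is what we mean by ergodicity of the zones.

\section{Statistics of eigenstate expectation values and of classical long-time averages}
\label{sec:main}

\subsection{Main theorem}

Let $\phi_n$ be any orthonormal eigenbasis of $H$, with energies $E_n$. We compare
\[
v_n=\big(E_n/N,\<\phi_n|O_1|\phi_n\>,\dots,\<\phi_n|O_p|\phi_n\>\big)
\quad\text{with}\quad v(z)=\big(h(z),\bar o(z)\big).
\]
Let $\nu_N=M^{-1}\sum_n\delta_{v_n}$, and let $\nu_{\rm cl}=v_*\mu$ be the distribution of $v$. Mori's conjecture states that $\nu_N\to\nu_{\rm cl}$ weakly. We control the finer quantity
\begin{equation}
\mathcal D_N(z)^2=\sum_n|\<\phi_n|z\>|^2\,|v_n-v(z)|^2 .
\end{equation}
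It is small when the product state $|z\>$ consists almost entirely of eigenstates that reproduce the time averages along the orbit of $z$.

\begin{theorem}
\label{thm:main}
For Lebesgue-almost every $\lambda\in\mathbb R^p$, the following hold as $N\to\infty$.

(a) $\mathcal D_N(z)\to0$ for every $z\in\R$.

(b) For every spread bound $\sigma$ and every measurable $G\subset X$,
\[
\limsup_{N\to\infty}\int_G\mathcal D_N^2\,d\mu\le\int_G\sigma^2\,d\mu .
\]

(c) Every weak limit point $\nu$ of $\nu_N$ satisfies $\nu\ge v_*(\mu|_{\{\sigma=0\}})\ge v_*(\mu|_\R)$. The total mass of $|\nu-\nu_{\rm cl}|$ is at most
\begin{equation}
2\mu(\sigma>0)\le2[1-\mu(\R)],
\label{eq:TV}
\end{equation}
and the quadratic Wasserstein distance from $\nu$ to $\nu_{\rm cl}$ is at most $\|\sigma\|_{L^2(\mu)}$. In particular, $\nu_N\to\nu_{\rm cl}$ if the chaotic zones are ergodic.
\end{theorem}

Part (a) has a direct dynamical meaning. Start from any product state on any torus. Then the \emph{infinite}-time quantum average of $O_j$ tends to the classical torus average, so the limits $T\to\infty$ and $N\to\infty$ commute.

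The proof has two steps. We first show that, for almost every $\lambda$, an average over a time polynomial in $N$ already agrees with the infinite-time average. We then show that no torus is left or crossed in any polynomial time.

\subsection{Equilibration time for typical couplings}

Here $\|\cdot\|_2$ is the unnormalized Hilbert-Schmidt norm, which dominates the operator norm.

\begin{proposition}
\label{prop:time}
Let $H=H_0+\lambda NO$, where $H_0$ and $O$ are arbitrary Hermitian $M\times M$ matrices. Let $e_a$ be the distinct eigenvalues of $H$ and $P_a$ their projections. Then
\begin{equation}
\int_{\mathbb R}d\lambda\sum_{a\ne b}\frac{\|P_aOP_b\|_2^2}{|e_a-e_b|}\le\frac{M^2\|O\|}{2N},
\qquad
\int_{\mathbb R}d\lambda\,\big\|[O]_\tau-\overline O\big\|_2^2\le\frac{M^2\|O\|}{N\tau}.
\label{eq:sumrule}
\end{equation}
Outside a discrete set of $\lambda$, each $P_aOP_a$ is a multiple of $P_a$.
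\end{proposition}

\begin{proof}
Order the eigenvalues as $E_1\le\dots\le E_M$ and put
\[
F(\lambda)=\sum_{n<n'}(E_{n'}-E_n)=\sum_n(2n-M-1)E_n .
\]
Let $\Sigma_k$ be the sum of the $k$ largest eigenvalues. It is the maximum of $\tr PH$ over projections of rank $k$, so it is convex in $\lambda$. Hence
\[
F=2\sum_{k=1}^{M-1}\Sigma_k-(M-1)\tr H
\]
is convex. Each $E_n$ has Lipschitz constant $N\|O\|$, and $\sum_n|2n-M-1|\le M^2/2$. Therefore $\int F''d\lambda\le M^2N\|O\|$.

Outside a discrete set of $\lambda$, the $e_a$ and $P_a$ are analytic and the multiplicities $m_a$ are locally constant~\cite{Kato}. There, perturbation theory gives
\[
NP_aOP_a=e_a'P_a,\qquad m_ae_a''=2N^2\sum_{b\ne a}\frac{\|P_aOP_b\|_2^2}{e_a-e_b}.
\]
We can write $F=\sum_aw_am_ae_a$, where $w_a$ is the number of levels below $e_a$ minus the number above. If $e_a>e_b$, then $w_a-w_b\ge2$. Thus
\[
F''=N^2\sum_{a\ne b}\frac{w_a-w_b}{e_a-e_b}\|P_aOP_b\|_2^2\ge2N^2\sum_{a\ne b}\frac{\|P_aOP_b\|_2^2}{|e_a-e_b|},
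\]
which proves the first inequality.

We have $\overline O=\sum_aP_aOP_a$. Averaging over a time $\tau$ multiplies the block $P_aOP_b$ by a factor of modulus $|\sin u/u|$, with $u=\tau(e_a-e_b)/2$. Since $(\sin u/u)^2\le1/|u|$, the second inequality follows.
\end{proof}

The first inequality is an equality for a two-level avoided crossing. After division by $M$, the second says that the mean-square error per state is typically small once $\tau$ greatly exceeds the Heisenberg time $M/N$. The ingredients, Ky Fan convexity and the level-curvature formula~\cite{Pechukas}, are classical. A related principle, that a cluster of levels can persist only if the perturbation is nearly scalar on it, appears in Ref.~\cite{DE}.

Now choose $\tau_N=M^2N=O(N^{2d+1})$. The right-hand side of the second inequality is then $O(N^{-2})$, which is summable in $N$. Apply this to each $\lambda_j$ with the other couplings fixed, and use Fubini's theorem. For almost every $\lambda$ and all $j$ we obtain
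\begin{equation}
\big\|[O_j]_{\tau_N}-\overline{O_j}\big\|\to0,\qquad
\overline{O_j}=\sum_n\<\phi_n|O_j|\phi_n\>\,|\phi_n\>\<\phi_n|\quad\text{for all }N .
\label{eq:good}
\end{equation}
This is the only property of $\lambda$ that we shall use.

\subsection{Confinement by invariant tori}

This subsection holds for every $\lambda$. We begin with a selection rule.

\begin{lemma}
\label{lem:select}
Let $a$ be a real function on $X$ with Lipschitz constant $\ell$, and let $A=\Op(a)$. For every integer $k\ge1$,
\begin{equation}
\|(A-a(z))^k|z\>\|\le C_k(\ell/\sqrt N)^k .
\label{eq:moment}
\end{equation}
If $|a(z)-a(z')|\ge\kappa>0$, then
\begin{equation}
|\<z'|U_t|z\>|\le C_k'\Big(\frac{\ell}{\kappa\sqrt N}\Big)^k+\frac{3|t|}{\kappa}\|[H,A]\| .
\label{eq:select}
\end{equation}
The constants depend only on $k$ and $d$.
\end{lemma}

\begin{proof}
In the Fubini-Study distance,
\[
|\<z|z'\>|=\cos^N\dist(z,z')\le e^{-N\dist(z,z')^2/2}.
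\]
Hence $M\int|\<z|z'\>|\dist(z,z')^j\,d\mu(z')=O(N^{-j/2})$ for each $j\ge0$. Write $(A-a(z))^k|z\>$ as an integral over $z_1,\dots,z_k$, with $z_0=z$. Its integrand has norm at most
\[
\Big(\ell\sum_{i=1}^k\dist(z_i,z_{i-1})\Big)^k\prod_{i=1}^kM|\<z_i|z_{i-1}\>| .
\]
Expanding the power and integrating gives Eq.~(\ref{eq:moment}).

Let $P$ and $P'$ be the spectral projections of $A$ for the intervals of radius $\kappa/3$ around $a(z)$ and $a(z')$. By Eq.~(\ref{eq:moment}), the sum $\|(1-P)|z\>\|+\|(1-P')|z'\>\|$ is bounded by the first term of Eq.~(\ref{eq:select}). The operator $V=P'U_tP$ satisfies
\[
(a(z')-a(z))V=P'[A,U_t]P-(A-a(z'))V+V(A-a(z)).
\]
Therefore $\kappa\|V\|\le|t|\,\|[H,A]\|+\tfrac23\kappa\|V\|$, which gives the second term.
\end{proof}

Fix $K$. Take $a=\sum_{j<L}N^{-j}h^{(j)}$, for which $\|[H,A]\|=O(N^{1-L})$, and let $k$ and $L$ be large. This shows that, for every $Q$,
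\begin{equation}
|\<z'|U_t|z\>|=O(N^{-Q})\quad\text{if }|t|\le N^K\text{ and }|h(z)-h(z')|\ge N^{-1/4}.
\label{eq:energy}
\end{equation}
The next lemma, proved in the Appendix, supplies an almost conserved quantity for each torus.

\begin{lemma}
\label{lem:tube}
For every torus $\Lambda$ and every $Q$, there are $\gamma_0>0$ and $c>1$ with the following property. If $0<\gamma\le\gamma_0$ and $r=N^{-\gamma}$, there are real smooth functions $a_N$ such that:
\begin{itemize}
\item $a_N=1+o(1)$ uniformly where $\dist(\cdot,\Lambda)\le r$, and $a_N=0$ where $\dist(\cdot,\Lambda)\ge cr$;
\item the Lipschitz constant of $a_N$ is $O(N^{1/4})$;
\item $\|[H,\Op(a_N)]\|=O(N^{-Q})$.
\end{itemize}
\end{lemma}

Insert these functions into Eq.~(\ref{eq:select}) with $\kappa=1/2$. For every $Q$ and all sufficiently small $\gamma$, we get
\begin{equation}
|\<z'|U_t|z\>|=O(N^{-Q})\quad\text{for }|t|\le N^K,
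\label{eq:tube}
\end{equation}
uniformly when one of $z,z'$ is within $r$ of $\Lambda$ and the other is at least $cr$ away from it.

Let $\rho_{z,t}$ be the Husimi measure of $U_t|z\>$.

\begin{proposition}
\label{prop:confine}
Fix $z\in X$, an exponent $K$, and a compact set $F\subset X$. Suppose that either
\begin{itemize}
\item[(i)] $z$ lies on a torus disjoint from $F$, or
\item[(ii)] $z\notin\R$, and $F\subset X\setminus\R$ consists of points separated from $z$.
\end{itemize}
Then $\sup_{|t|\le N^K}\rho_{z,t}(F)\to0$.
\end{proposition}

\begin{proof}
Case (i) follows from Eq.~(\ref{eq:tube}) with $2Q>d$.

In case (ii), put $e=h(z)$. The set $F$ is covered by open sets of two kinds. The first is $\{h\ne e\}$. The second, which occurs only for regular $e$, is $X\setminus(W\cup\Lambda)$. Here $\Lambda$ is a finite union of tori in $\Sigma_e$, and $W$ is the component of $\Sigma_e\setminus\Lambda$ containing $z$. By compactness, we may assume that $F$ lies in a single such set. The first kind is settled by Eq.~(\ref{eq:energy}), so consider the second.

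Let $W'=\Sigma_e\setminus(W\cup\Lambda)$. Let $W_r$ and $W'_r$ be the parts of $W$ and $W'$ at distance at least $r/2$ from $\Lambda$, where $r=N^{-\gamma}$. Nearby points of the smooth compact hypersurface $\Sigma_e$ are joined within it by a curve of length at most twice their distance. Any curve in $\Sigma_e$ from $W$ to $W'$ meets $\Lambda$. Hence $\dist(W_r,W'_r)\ge r/4$ for large $N$.

By mollification, choose $0\le b\le1$ with $b=1$ within $r/16$ of $W_r$, with $b=0$ within $r/16$ of $W'_r$, and with $\|b\|_{C^m}=O(r^{-m})$ for every $m$.

Let $S$ be the support of the gradient of $b$. A point of $S$ either lies within $r$ of $\Lambda$, or is at least $r/16$ away from $\Sigma_e$. In the latter case $|h-e|$ is at least a constant times $r$, because $e$ is regular. The point $z$ is at a fixed positive distance from $\Lambda$. For sufficiently small $\gamma<1/4$, Eqs.~(\ref{eq:energy}) and (\ref{eq:tube}) therefore give
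\[
\rho_{z,t}(S)=O(N^{-K-3})\qquad(|t|\le N^K).
\]

Use Eq.~(\ref{eq:product}) with $L=K+3$. For some $m$ independent of $\gamma$,
\[
[H,\Op(b)]=N\Op(g)+O(N^{1-L}r^{-m}),\qquad\sup|g|=O(r^{-m}).
\]
The function $g$ is supported in $S$, since the $C_j$ are local and constants commute with everything. Decrease $\gamma$ so that $r^{-m}\le N$. Then
\[
\Big|\frac d{dt}\int b\,d\rho_{z,t}\Big|\le CN^2\big[\rho_{z,t}(S)+N^{-L}\big]=O(N^{-K-1}).
\]
At $t=0$ the integral tends to 1, because $b=1$ on the ball of radius $r/16\gg N^{-1/2}$ around $z$. It therefore tends to 1 uniformly for $|t|\le N^K$.

Finally, for large $N$, each point of $F$ with $|h-e|<N^{-1/4}$ lies within $O(N^{-1/4})=o(r)$ of $W'_r$, so $b$ vanishes there. The rest of $F$ is controlled by Eq.~(\ref{eq:energy}).
\end{proof}

The idea of using pairs of tori as quantum barriers is due to Shnirelman, in his addendum to Ref.~\cite{Lazutkin}. Asch and Knauf~\cite{AK} suggested, without proof, that it could be combined with parameter variation.

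\subsection{Proof of Theorem~\ref{thm:main}}

Assume Eq.~(\ref{eq:good}). Write $\tau=\tau_N$ and $\rho_z=\tau^{-1}\int_0^\tau\rho_{z,t}\,dt$. Proposition~\ref{prop:confine} applies to $\rho_z$ with $K=2d+2$.

For fixed $T$, we have $\|[O_j]_\tau-[[O_j]_T]_\tau\|\le2T\|O_j\|/\tau$. Together with Eqs.~(\ref{eq:egorov}) and (\ref{eq:good}), this gives
\[
\big\|\overline{O_j}-[\Op([o_j]_T)]_\tau\big\|\to0 .
\]
The operator $\Op(f)$ is the compression of multiplication by $f$ under the isometry $\psi\mapsto\sqrt M\<\,\cdot\,|\psi\>$. For real $f$ this implies $\Op(f)^2\le\Op(f^2)$, and so
\[
\big\|[\Op(f)]_\tau|z\>\big\|^2\le\int f^2d\rho_z .
\]
By Eq.~(\ref{eq:good}),
\[
\mathcal D_N(z)^2=\|(H/N-h(z))|z\>\|^2+\sum_j\|(\overline{O_j}-\bar o_j(z))|z\>\|^2 .
\]
The first term is $O(N^{-1})$ by Eq.~(\ref{eq:moment}). Taking $f=[o_j]_T-\bar o_j(z)$ in the other terms, we obtain
\begin{equation}
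\mathcal D_N(z)\le\Big(\int\big|[o]_T(z')-\bar o(z)\big|^2d\rho_z(z')\Big)^{1/2}+o(1).
\label{eq:key}
\end{equation}
For fixed $T$, the error is uniform in $z$.

\emph{Part (a).} If $z$ lies on the torus $\Lambda$, then $\rho_z$ concentrates on $\Lambda$. Hence $\limsup_N\mathcal D_N(z)\le\max_\Lambda|[o]_T-\bar o(z)|$. The right-hand side tends to zero as $T\to\infty$.

\emph{Part (b).} Define $d\pi_N(z,z')=d\mu(z)\,d\rho_z(z')$. By unitarity and $\Op(1)=1$, both marginals of $\pi_N$ equal $\mu$. Equation~(\ref{eq:key}) thus gives
\begin{equation}
\|\mathcal D_N\|_{L^2(G)}\le\Big(\int_{G\times X}|\bar o(z')-\bar o(z)|^2d\pi_N\Big)^{1/2}+\|[o]_T-\bar o\|_{L^2(\mu)}+o(1).
\label{eq:L2}
\end{equation}
For $\epsilon>0$, let $\mathcal B=\{(z,z'):|\bar o(z')-\bar o(z)|\ge\sigma(z)+\epsilon\}$. We claim that $\pi_N(\mathcal B)\to0$.

Given $\eta>0$, Lusin's theorem provides compact sets $X_1\subset\R\setminus Z$ and $X_2\subset X\setminus(\R\cup Z)$ on which $\bar o$ is continuous, with $\mu(X_1\cup X_2)\ge1-\eta$. For $z\in X_i$, the section $\{z'\in X_i:(z,z')\in\mathcal B\}$ is compact. If $i=1$, it is disjoint from the torus of $z$, and so is $X_2$. If $i=2$, it consists of points separated from $z$, by Eq.~(\ref{eq:spread}). Proposition~\ref{prop:confine} and dominated convergence give
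\[
\pi_N\big(\mathcal B\cap(X_i\times X_i)\big)\to0\quad(i=1,2),\qquad\pi_N(X_1\times X_2)\to0 .
\]
It follows that $\pi_N(X_1\times X_1)\ge\mu(X_1)-\eta-o(1)$. Since the second marginal is $\mu$, this forces $\pi_N(X_2\times X_1)\le\eta+o(1)$. Altogether $\limsup_N\pi_N(\mathcal B)\le3\eta$, which proves the claim.

As $\bar o$ is bounded, the upper limit of the integral in Eq.~(\ref{eq:L2}) is at most $\int_G(\sigma+\epsilon)^2d\mu$. Letting $\epsilon\to0$ and $T\to\infty$ proves (b).

\emph{Part (c).} The weight $|\<\phi_n|z\>|^2d\mu(z)$ has marginal $1/M$ in $n$ and marginal $\mu$ in $z$. It couples $\nu_N$ to $\nu_{\rm cl}$ at quadratic cost $\int\mathcal D_N^2d\mu$, which gives the Wasserstein bound.

Now let $G=\{\sigma=0\}$, and let $f\ge0$ have Lipschitz constant $\ell$. Then
\begin{equation}
\int f\,d\nu_N=\int\sum_n|\<\phi_n|z\>|^2f(v_n)\,d\mu\ge\int_Gf(v(z))\,d\mu-\ell\int_G\mathcal D_N\,d\mu .
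\label{eq:dominate}
\end{equation}
The last term tends to zero by (b), so $\nu\ge v_*(\mu|_G)$. Both $\nu$ and $\nu_{\rm cl}$ are probability measures that dominate this measure of mass $\mu(G)$. This proves Eq.~(\ref{eq:TV}). \hfill$\square$

\subsection{Regular eigenstates and Percival's conjecture}

If every observable has its own coupling, Theorem~\ref{thm:main} determines entire Husimi measures. Let $f_1,f_2,\dots$ be real smooth functions that span a dense subspace of $C(X)$ and satisfy $\sum_j\|f_j\|_{C^j}<\infty$. They may be arbitrarily small polynomials, which represent few-body interactions. Take
\[
H=H_0+N\,\Op\Big(\sum_j\lambda_jf_j\Big),
\]
with $\lambda_j$ independent and uniform on $[-1,1]$. Let $\eta_n$ be the Husimi measure of $\phi_n$. For $z\in\R$, let $\eta(z)$ be the invariant probability measure on the torus through $z$.

\begin{theorem}
\label{thm:percival}
Almost surely, every limit point of $M^{-1}\sum_n\delta_{\eta_n}$, regarded as a measure on the compact space of probability measures on $X$, has the form
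\[
\eta_*(\mu|_\R)+\mathfrak n' .
\]
Here $\mathfrak n'\ge0$ is carried by measures that give zero weight to $\R$.
\end{theorem}

In this sense, a fraction $\mu(\R)$ of the eigenstates equidistributes on single tori, each family of tori receiving its Liouville share. The limits of the other eigenstates have no weight on $\R$.

\begin{proof}
By Proposition~\ref{prop:time} and Fubini's theorem, Eq.~(\ref{eq:good}) holds almost surely for all $O_j=\Op(f_j)$. The weak topology is induced by the metric
\[
\varrho(\eta,\eta')=\sum_j2^{-j}\min\Big(1,\Big|\int f_j\,d\eta-\int f_j\,d\eta'\Big|\Big).
\]
The proof of Theorem~\ref{thm:main}(a) gives $\sum_n|\<\phi_n|z\>|^2\varrho(\eta_n,\eta(z))\to0$ for $z\in\R$. Arguing as in Eq.~(\ref{eq:dominate}), every limit point dominates $\eta_*(\mu|_\R)$. Call the difference $\mathfrak n'$.

Since $M^{-1}\sum_n\eta_n=\mu$, the barycenter of the limit point is $\mu$. The barycenter of $\eta_*(\mu|_\R)$ is $\mu|_\R$, because $\R$ is invariant. So $\mathfrak n'$ has barycenter $\mu|_{X\setminus\R}$, which proves the last assertion.
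\end{proof}

\section{Spin-1/2 case}
\label{sec:half}

\subsection{Almost all fields}

For $s=1/2$ we set $D=0$. The symbol $h$ is nonconstant and analytic, and each component of a regular level set is a torus. Hence $\mu(\R)=1$. By Theorem~\ref{thm:main}, Mori's conjecture holds for $m^z$ at every $h_x$ and almost every $h_z$.

Reference~\cite{Mori} identifies $h_z=0$ as an exception and expects any nonzero $h_z$ to suppress resonant tunneling at large $N$. We now show that the exceptional set is much larger.

\subsection{Resonant fields}

\begin{theorem}
\label{thm:res}
Let $h_x>0$, and let $k=2Nh_z$ be an integer with $1\le k\le N$. Suppose that an eigenstate has energy $N\varepsilon$, with
\[
\kappa:=\tfrac14+h_x^2+2\varepsilon-h_z(1+2h_x)-\tfrac1{4N}>0 .
\]
Then
\begin{equation}
|\<m^z\>+h_z|\le\frac{h_xh_z(1+2h_x+2h_z)}{2\kappa}.
\label{eq:res}
\end{equation}
\end{theorem}

These resonance fields are familiar from spin tunneling in molecular magnets~\cite{GC}. The proof uses a hidden symmetry analogous to that of the asymmetric Rabi model~\cite{Rabi}. It is built from a Darboux-type intertwiner, as in Refs.~\cite{HV,KD}. A hidden symmetry of a biaxial spin is constructed in Ref.~\cite{GT}.

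\begin{proof}
\emph{Polynomial representation.} Put $\alpha=(N+k)/2$, $\beta=(N-k)/2$ and $g=Nh_x$. Represent the TSS as the span $\mathcal V$ of the monomials $w^n$, $n=-\beta,\dots,\alpha$. With $\hat n=w\,d/dw$, the total spin acts as
\[
S^z=\hat n-k/2,\qquad S^+=w(\alpha-\hat n),\qquad S^-=w^{-1}(\beta+\hat n).
\]
The inner product does not depend on $g$. Then
\begin{equation}
\frac HN=-\frac{\mathcal L_{\alpha\beta}}{2N^2}+\frac{h_z^2}2+\frac1{8N},\qquad
\mathcal L_{\alpha\beta}=\hat n^2+gw(\alpha-\hat n)+gw^{-1}(\beta+\hat n).
\label{eq:L}
\end{equation}
This matrix is irreducible and tridiagonal. Its spectrum is therefore simple, and each eigenvector $\psi=\sum_n\psi_nw^n$ has $\psi_\alpha\psi_{-\beta}\ne0$.

\emph{The symmetry.} Let $Y=\hat n+g/w=e^{g/w}\hat n\,e^{-g/w}$, so that $Yw^{\pm1}=w^{\pm1}(Y\pm1)$. Substitution gives
\begin{equation}
\mathcal L_{\alpha\beta}=Y^2+g^2+gw(\alpha-Y)+gw^{-1}(\beta+1-Y).
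\label{eq:LY}
\end{equation}
The polynomial $q(y)=(y-\beta-1)(y-\beta-2)\cdots(y-\alpha)$ has degree $k$ and satisfies
\[
q(y+1)(\alpha-y)=(\beta-y)q(y),\qquad q(y-1)(\beta+1-y)=(\alpha+1-y)q(y).
\]
Hence $q(Y)\mathcal L_{\alpha\beta}=\mathcal L_{\beta\alpha}\,q(Y)$. The reflection $\Pi w^n=w^{-n}$ also exchanges $\mathcal L_{\alpha\beta}$ and $\mathcal L_{\beta\alpha}$. So $J=\Pi\,q(Y)$ commutes with $\mathcal L_{\alpha\beta}$ on finite sums of the $w^n$, $n\in\alpha+\mathbb Z$.

For $\psi\in\mathcal V$, write $\psi=e^{g/w}\sum_{n\le\alpha}u_nw^n$ as a formal series, with $u_\alpha=\psi_\alpha$. Then
\[
q(Y)\psi=e^{g/w}\sum_{n\le\beta}q(n)u_nw^n .
\]
Thus $q(Y)\psi$ has no power above $w^\beta$, and the coefficient of $w^\beta$ is $q(\beta)u_\beta$. From the definition of $Y$, it has no power below $w^{-\alpha}$, and the coefficient of $w^{-\alpha}$ is $g^k\psi_{-\beta}$. In particular $J\mathcal V\subset\mathcal V$.

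\emph{Its eigenvalues.} Let $\mathcal L_{\alpha\beta}\psi=\mathcal E\psi$. By simplicity, $J\psi=\xi\psi$ for some $\xi$. Comparing the two extreme coefficients gives
\[
\xi\psi_\alpha=g^k\psi_{-\beta},\qquad\xi\psi_{-\beta}=q(\beta)u_\beta=(-1)^kk!\,u_\beta .
\]
In particular $\xi\ne0$. By Eq.~(\ref{eq:LY}), the coefficients $u_n$ obey
\[
(n^2+g^2)u_n+g(\alpha-n+1)u_{n-1}+g(\beta-n)u_{n+1}=\mathcal Eu_n .
\]
Let $B$ be the $k\times k$ tridiagonal matrix defined by the left-hand side for $n=\beta+1,\dots,\alpha$. The numbers $g^ii!\,u_{\alpha-i}/u_\alpha$ satisfy the three-term recursion for the corner minors of $\mathcal E-B$. Hence $g^kk!\,u_\beta/u_\alpha=\det(\mathcal E-B)$, and
\[
\xi^2=\det(B-\mathcal E).
\]

\emph{The magnetization.} We have $[\hat n,Y]=-g\,\partial_gY$, and therefore $[\hat n,q(Y)]=-g\,\partial_gq(Y)$. Since $\Pi\hat n=-\hat n\Pi$, it follows that $\hat nJ+J\hat n=g\,\partial_gJ$. The operator $J$ is diagonal in the orthonormal eigenbasis of $H$. Taking the expectation in $\psi$ and using the Hellmann-Feynman formula for $J$, we get $2\xi\<\hat n\>=g\,\partial_g\xi$. This yields the exact identity
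\begin{equation}
N\big(\<m^z\>+h_z\big)=\<\hat n\>=\frac g4\tr\big[(B-\mathcal E)^{-1}\partial_g(B-\mathcal E)\big].
\label{eq:exact}
\end{equation}

We estimate it in the operator norm on $\ell^1$. The diagonal entries of $B$ exceed $\beta^2+g^2$. In each column, the moduli of the off-diagonal entries sum to $g(k-1)$. By Eq.~(\ref{eq:L}),
\[
\beta^2+g^2-gk-\mathcal E=N^2\kappa ,
\]
so $\|(B-\mathcal E)^{-1}\|\le1/(N^2\kappa)$. Also $\|\partial_gB\|\le2g+k$ and $|\partial_g\mathcal E|=|\<2S^x\>|\le N$. The modulus of the trace of a $k\times k$ matrix is at most $k$ times its norm. Equation~(\ref{eq:res}) follows.
\end{proof}

\subsection{Failure of the conjecture on a dense set}

Take $h_x=0.2$, $0<h_z<0.01$ and the energy window $-0.13\le\varepsilon\le-0.11$. The window has positive phase-space volume, since the range of $h$ contains $[-0.145,0]$.

Classically, $h=-\frac12(m^z)^2-h_zm^z-h_xm^x$ with $|m^x|\le\frac12$. Along any orbit in the window,
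\[
(m^z+h_z)^2\ge-2\varepsilon-h_x\ge0.02 .
\]
The sign of $m^z+h_z$ cannot change, so every classical time average satisfies $|\overline{m^z}+h_z|>0.14$.

In the quantum system, let $N\ge250$ and let $2Nh_z$ be an integer. Then $\kappa\ge0.015$, and Eq.~(\ref{eq:res}) gives $|\<m^z\>+h_z|<0.1$ for \emph{every} eigenstate in the window. The quantum and classical distributions thus have disjoint supports there.

For each $N$, the set of $h_z$ for which all eigenstates in the closed window satisfy this strict inequality is open. The fields that belong to infinitely many of these sets form a $G_\delta$ set containing every rational. \emph{Hence Mori's conjecture holds for almost every $h_z\in(0,0.01)$, but fails on a dense $G_\delta$ subset of this interval that includes all rational values.}

The spin-1/2 parameters of Fig.~2 in Ref.~\cite{Mori} are $h_x=0.2$, $h_z=0.001$ and $N=5000$. They are exactly resonant, with $k=10$, and Eq.~(\ref{eq:res}) gives $|\<m^z\>+h_z|<0.005$ throughout our window. The two magnetized branches reported there therefore cannot belong to the exact eigenvectors. A plausible explanation, which we have not tested, is that rounding errors exceed the tunnel splittings.

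\section{Spin-1 case}
\label{sec:one}

For spin 1 and almost every $(h_x,h_z,D)$, Theorem~\ref{thm:main} applies to the joint distribution of the energy density and all three observables $m^x$, $m^z$, $m^0$. No additional coupling is needed.

Each family of tori, including those in islands surrounded by chaos, accounts for its full Liouville share of eigenstate expectation values. If $\bar o$ is not almost everywhere a function of the energy on $\R$, then a positive fraction of the eigenstates violates eigenstate thermalization within the TSS.

The error in Eq.~(\ref{eq:TV}) is provably small in a weak transverse field. Let $x$ and $y$ be the fractions of spins with $S^z=+1$ and $S^z=-1$. They are action variables on the set $x,y>0$, $x+y<1$, which has full measure. In these variables~\cite{Mori},
\[
h=-\tfrac12(x-y)^2-h_z(x-y)+D(x+y)-h_x\sqrt{2(1-x-y)}\,\big(\sqrt x\cos p_x+\sqrt y\cos p_y\big).
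\]
At $h_x=0$, in the variables $x-y$ and $x+y$, the bordered Hessian determinant is
\[
\det\begin{pmatrix}\nabla^2h&\nabla h\\ \nabla h^{T}&0\end{pmatrix}=D^2 .
\]
The isoenergetic KAM theorem~\cite{KAM} states that, when this determinant is nonzero, Diophantine tori fill all but a vanishing fraction of any compact region as an analytic perturbation tends to zero. For fixed $h_z$ and $D\ne0$, we conclude that $\mu(\R)\to1$ as $h_x\to0$.

Thus, for almost every $(h_z,D)$, the discrepancy between $\nu_{\rm cl}$ and any limit of $\nu_N$ tends to zero as $h_x\to0$ along a set of full measure. This requires no ergodicity assumption. The limit $N\to\infty$ is taken first, so the perturbation is arbitrarily large compared with the level spacing.

\section{Summary and discussion}
\label{sec:summary}

For almost every value of the fields, eigenstate expectation values reproduce the classical time averages on all invariant tori, with the correct weights. The remaining discrepancy is bounded by the classical variation of time averages within single chaotic zones. The exceptional fields have measure zero, but they can be topologically generic, as the spin-1/2 model shows.

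Several questions remain open. We have not proved that the chaotic zones of the spin-1 model are ergodic, so the full conjecture for that model is conditional on this classical property. An almost-everywhere theorem also does not certify a particular parameter value, such as the one simulated in Ref.~\cite{Mori}. We obtain no rate of convergence, whereas the data there suggest $N^{-1/2}$. Finally, our proof uses the compactness of the phase space and does not cover the Dicke model.

\appendix

\section{An almost conserved quantity near a torus}

We prove Lemma~\ref{lem:tube} by a quantum Birkhoff normal form, a standard method~\cite{CdV,Popov} that we carry out here for a single torus. A function is called \emph{flat} if it vanishes to infinite order on $\Lambda$. We use two elementary facts. First, for Diophantine $\omega$, the equation $\omega\cdot\partial_\theta u=f$ has a smooth solution whenever $f$ is smooth and has zero mean. Second, by Borel's lemma, every formal series in $I$ with coefficients smooth in $\theta$ is the Taylor series of a smooth function.

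\emph{Classical normal form.} By Weinstein's theorem, a neighborhood $\mathcal U$ of $\Lambda$ has canonical coordinates $(\theta,I)\in\mathbb T^d\times\text{(ball)}$. In these coordinates $\Lambda=\{I=0\}$ and $h=e+\omega\cdot I+O(|I|^2)$.

Seek a generating function $S=\theta\cdot I+\sum_{n\ge2}S_n(\theta,I)$, with $S_n$ homogeneous of degree $n$ in $I$, such that $h(\theta,\partial_\theta S)$ does not depend on $\theta$. At degree $n$, the condition is that $\omega\cdot\partial_\theta S_n$ plus a known function be independent of $\theta$. This can be solved by the first fact. After applying Borel's lemma and shrinking $\mathcal U$, we have canonical coordinates in which
\[
h=h_*(I)+\text{flat},\qquad\nabla h_*(0)=\omega .
\]

\emph{Reduction to the Moyal product.} We use the classification of differential star products on a symplectic manifold~\cite{star}. Each such product has a characteristic class, which is a formal series in $\hbar$ with coefficients in the second de Rham cohomology. The class is compatible with restriction to open sets. Two products are isomorphic through a series $1+\hbar\mathcal A_1+\hbar^2\mathcal A_2+\cdots$ of differential operators if and only if their classes agree. The Moyal product $\star_M$ in the coordinates $(\theta,I)$ has class zero on $\mathcal U$.

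The second cohomology of $\mathbb{CP}^d$ is spanned by the symplectic form, which is exact on $\mathcal U$. So the class of $\star$ also vanishes on $\mathcal U$, and $\star$ is isomorphic to $\star_M$ there. Let $\tilde h$ be the image of $h^\hbar=\sum_j\hbar^jh^{(j)}$ under this isomorphism.

\emph{Quantum normal form.} Let $j\ge1$. Suppose that each coefficient of $\tilde h$ below order $\hbar^j$ is a function of $I$ plus a flat function, and let $f$ be the coefficient of $\hbar^j$. For a smooth complex function $u$, the map $\exp(\hbar^{j-1}[u,\cdot\,]_{\star_M})$ is an automorphism of $\star_M$ given by a series of differential operators. It leaves the lower coefficients unchanged and replaces $f$ by
\[
f+i\nabla h_*(I)\cdot\partial_\theta u+\text{flat}.
\]
Let $\<f\>$ be the mean of $f$ over $\theta$. We solve $i\nabla h_*(I)\cdot\partial_\theta u=\<f\>-f$ order by order in $I$. At each order this is an equation for $\omega\cdot\partial_\theta$ whose right-hand side has zero mean. Borel's lemma then gives a smooth $u$ for which the new coefficient is $\<f\>(I)$ plus a flat function.

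Fix an integer $L\ge Q+2$ and perform these steps for $j<L$. We obtain an isomorphism $\Psi=1+\hbar\Psi_1+\cdots$ from $\star_M$ to $\star$, given by differential operators. Modulo $\hbar^L$, each coefficient of $\Psi^{-1}h^\hbar$ is a function of $I$ plus a flat function. Functions of $I$ commute under $\star_M$. Hence, for every $a=a(I)$,
\begin{equation}
[h^\hbar,\Psi a]_\star=\sum_{j<L}\hbar^j\mathcal F_ja+O(\hbar^L),
\label{eq:flat}
\end{equation}
where the $\mathcal F_j$ are differential operators with flat coefficients. After shrinking $\mathcal U$ once more, all these operators have finite order and bounded coefficients. None of them depends on $a$.

\emph{Cutoff.} Let $\chi$ be a real smooth function of compact support that equals 1 on a sufficiently large ball. Put
\[
a=\chi(I/r),\qquad\tilde a_N=\sum_{j<L}N^{-j}\Psi_ja ,
\]
with $\Psi_0=1$, and extend both by zero to $X$. Since $|I|$ is comparable to the distance from $\Lambda$, we have $a=1$ within distance $r$ of $\Lambda$, and $\tilde a_N=0$ beyond distance $cr$ for some constant $c$.

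By Eqs.~(\ref{eq:product}) and (\ref{eq:flat}), there is an $m$, independent of $\gamma$, such that
\[
\|\tilde a_N-a\|_\infty=O(N^{-1}r^{-m}),\qquad\|\tilde a_N\|_{C^1}=O(r^{-m}),
\]
and
\[
\|[H,\Op(\tilde a_N)]\|\le CN\sum_{j<L}\|\mathcal F_ja\|_\infty+CN^{1-L}r^{-m}.
\]
Flatness gives $\|\mathcal F_ja\|_\infty=O(r^n)$ for every $n$. Choose $\gamma_0=1/(4m)$, so that $r^{-m}\le N^{1/4}$. The commutator is then $O(N^{-Q})$.

Finally, set $a_N=\operatorname{Re}\tilde a_N$. Then $\Op(a_N)$ is the Hermitian part of $\Op(\tilde a_N)$, and all the bounds are preserved. This proves Lemma~\ref{lem:tube}. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{QE} A. I. Shnirelman, Usp. Mat. Nauk \textbf{29}, 181 (1974); Y. Colin de Verdi\`ere, Commun. Math. Phys. \textbf{102}, 497 (1985); S. Zelditch, Duke Math. J. \textbf{55}, 919 (1987).
\bibitem{Percival} I. C. Percival, J. Phys. B \textbf{6}, L229 (1973).
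\bibitem{Mori} T. Mori, \emph{Classical ergodicity and quantum eigenstate thermalization: Analysis in fully connected Ising ferromagnets}, arXiv:1609.09258.
\bibitem{Sciolla} B. Sciolla and G. Biroli, J. Stat. Mech. (2011) P11003.
\bibitem{CdV} Y. Colin de Verdi\`ere, Invent. Math. \textbf{43}, 15 (1977).
\bibitem{Lazutkin} V. F. Lazutkin, \emph{KAM Theory and Semiclassical Approximations to Eigenfunctions}, with an addendum by A. I. Shnirelman (Springer, 1993).
\bibitem{Popov} G. Popov, Ann. Henri Poincar\'e \textbf{1}, 249 (2000).
\bibitem{AK} J. Asch and A. Knauf, \emph{Quantum transport on KAM tori}, arXiv:math-ph/9812006.
\bibitem{GomesKAM} S. Gomes, \emph{KAM Hamiltonians are not quantum ergodic}, arXiv:1811.07718.
\bibitem{GH} S. Gomes and A. Hassell, \emph{Semiclassical scarring on tori in KAM Hamiltonian systems}, arXiv:1811.11346.
\bibitem{YL} H. Yuan and Y. Li, \emph{Semiclassical scar on tori in high dimension}, arXiv:2502.11445.
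\bibitem{MO} J. Marklof and S. O'Keefe, Nonlinearity \textbf{18}, 277 (2005).
\bibitem{GomesMush} S. Gomes, \emph{Percival's conjecture for the Bunimovich mushroom billiard}, arXiv:1504.07332.
\bibitem{Hassell} A. Hassell, Ann. Math. \textbf{171}, 605 (2010).
\bibitem{LZ} Z. Li and M. Zworski, \emph{Bouncing-ball modes in ergodic billiards}, arXiv:2609.36501.
\bibitem{BT} M. Bordemann, E. Meinrenken, and M. Schlichenmaier, Commun. Math. Phys. \textbf{165}, 281 (1994); A. Karabegov and M. Schlichenmaier, J. Reine Angew. Math. \textbf{540}, 49 (2001); reviewed in M. Schlichenmaier, arXiv:1003.2523.
\bibitem{BMMP} T. Barron, X. Ma, G. Marinescu, and M. Pinsonnault, J. Math. Phys. \textbf{55}, 042108 (2014).
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, 1976), Chap.~II.
\bibitem{Pechukas} P. Pechukas, Phys. Rev. Lett. \textbf{51}, 943 (1983).
\bibitem{DE} A. Dietlein and A. Elgart, J. Eur. Math. Soc. \textbf{23}, 1257 (2021).
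\bibitem{GC} D. A. Garanin and E. M. Chudnovsky, Phys. Rev. B \textbf{56}, 11102 (1997).
\bibitem{Rabi} V. V. Mangazeev, M. T. Batchelor, and V. V. Bazhanov, J. Phys. A \textbf{54}, 12LT01 (2021).
\bibitem{HV} A. D. Hemery and A. P. Veselov, J. Math. Phys. \textbf{51}, 072108 (2010).
\bibitem{KD} M. Kollar and A. Dutta, arXiv:2611.12859.
\bibitem{GT} S. Ghassemi Tabrizi, \emph{Hidden symmetry at the diabolical points of a biaxial spin}, arXiv:2607.26308.
\bibitem{KAM} V. I. Arnold, V. V. Kozlov, and A. I. Neishtadt, \emph{Mathematical Aspects of Classical and Celestial Mechanics}, 3rd ed. (Springer, 2006), Chap.~6; A. Delshams and P. Guti\'errez, J. Differ. Equ. \textbf{128}, 415 (1996).
\bibitem{star} P. Deligne, Selecta Math. \textbf{1}, 667 (1995); S. Gutt and J. Rawnsley, J. Geom. Phys. \textbf{29}, 347 (1999).
\end{thebibliography}

\end{document}
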